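\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cly}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Sharp Error Terms for $t$-Core Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c_t(N)$ count the partitions of $N$ with no hook of length $t$. In proving Stanton's conjecture, Tyler evaluated $c_t(N)$ for all $t\ge6$ with relative error $O(1/\min(t,\sqrt N))$. We replace this by an expansion with relative error $O(N^{-J/2})$ for any $J$, uniformly in $t\ge 2J+4$, and we show that this range of $t$ is best possible. We then give formulas of Hardy--Ramanujan type, covering all $t\ge6$ and $N\ge1$, with error $O(N^\e\sqrt{c_t(N)})$. An extra factor $N^{1/4}$ is needed only for even $t<25\log N$.

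The main step is to approximate the generating function by a few Poincar\'e series, uniformly in its weight and level. As applications, we show that the cusp constant studied by Granville--Ono and Kim--Rouse satisfies $R(p)\sim p^{(3-p)/4}$, and we find asymptotically the first $N$ at which $c_t(N)$ fails to be increasing or log-concave.
\end{abstract}

\section{Introduction and statement of results}

The \emph{hook} of a box in the Young diagram of a partition consists of that box, the later boxes in its row, and the later boxes in its column. A partition with no hook of size $t$ is called a \emph{$t$-core}. Let $p(N)$ count the partitions of $N$, and let $c_t(N)$ count those that are $t$-cores. For prime $t$, the latter is also the number of $t$-blocks of defect zero of the symmetric group $S_N$ \cite{JK}. Granville and Ono \cite{GO} proved that $c_t(N)>0$ for $t\ge4$. Stanton conjectured that $c_t(N)\le c_{t+1}(N)$ for $4\le t\ne N-1$, and Tyler \cite{Tyler} deduced this from an asymptotic formula for $c_t(N)$ in two variables. This paper is about the error term in that formula.

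Throughout, $t\ge6$, $e(z)=e^{2\pi iz}$, and
\[
k=\frac{t-1}{2},\qquad M=N+\frac{t^2-1}{24}.
\]
In terms of $\eta(z)=e(z/24)\prod_{n\ge1}(1-e(nz))$, the generating function is the weight $k$ modular form
\begin{equation}\label{eq:gf}
f_t(z)=\frac{\eta(tz)^t}{\eta(z)}=\sum_{N\ge0}c_t(N)e(Mz).
\end{equation}

For fixed $t$, its coefficients can be estimated by the circle method. Let $s(h,c)$ be the Dedekind sum. For $c\ge 1$ coprime to $t$, put
\[
K_c(m,N)=\sum_{\substack{h\bmod c\\(h,c)=1}}\omega_{h,c}\,e\Big(\frac{mh^*-Nh}{c}\Big),\qquad \omega_{h,c}=e^{\pi i(s(h,c)-ts(th,c))},
\]
where $thh^*\equiv-1\pmod c$, and let
\[
L_t(N)=\frac{(2\pi)^kM^{k-1}}{t^{t/2}\Gamma(k)},\qquad A_t(N)=\sum_{(c,t)=1}\frac{K_c(0,N)}{c^k}.
\]
The sums $K_c$ are real, and the bound $|K_c|\le c$ gives $\frac13<A_t(N)<\frac53$ and $A_t(N)=1+O(2^{-t/2})$ for all $N\in\Z$. Lulov and Pittel \cite{LP}, and later Anderson \cite{Anderson}, proved
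\begin{equation}\label{eq:LP}
c_t(N)=A_t(N)L_t(N)+O_t\big(N^{\frac{t-1}{4}}\big).
\end{equation}
For a fixed prime $t$, Deligne's theorem lowers the exponent to $\frac{t-3}4+\e$ \cite{Garvan,GO}. Kim and Rouse \cite{KR} gave versions of these estimates with explicit constants.

When $t$ grows with $N$, the saddle point method takes over. Put
\[
\kappa_n=\kappa_n(y)=\Big(-\frac1{2\pi}\frac{d}{dy}\Big)^n\log f_t(iy).
\]
Tyler's main theorem \cite[Theorem 1.4]{Tyler} shows that for $N\ge1$ the equation $\kappa_1(y)=M$ has a unique solution, that this solution satisfies
\begin{equation}\label{eq:y}
\frac{k}{2\pi M}<y<\frac1{\sqrt{24N}},
\end{equation}
and that
\begin{equation}\label{eq:Tyler}
c_t(N)=S_t(N)\Big(1+O\Big(\frac1{\min(t,\sqrt N)}\Big)\Big),\qquad\text{where}\quad S_t(N)=\frac{e^{2\pi My}f_t(iy)}{\sqrt{2\pi\kappa_2}}.
\end{equation}
He also obtained smaller errors when $t\ll\sqrt{N/\log N}$ and when $t\gg\sqrt N\log N$. In the first of these ranges his relative error is never below $e^{-t/6}$, however large $N$ is. His method has since been applied to regular partitions \cite{BM}, and higher order saddle point expansions have been used for the related problem of lattice points in high-dimensional balls \cite{JS}.

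Our first theorem removes $t$ from the error term in \eqref{eq:Tyler} and continues the formula to every order. Define the Edgeworth polynomials $E_j$ in $\lambda=(\lambda_3,\lambda_4,\dots)$ by the identity of formal power series
\begin{equation}\label{eq:Edef}
\frac1{\sqrt{2\pi}}\int_{\R}e^{-u^2/2}\exp\Big(\sum_{n\ge3}\lambda_n\xi^{n-2}\frac{(iu)^n}{n!}\Big)du=\sum_{j\ge0}E_j(\lambda)\xi^{2j}.
\end{equation}
We take $\lambda_n=\kappa_n/\kappa_2^{n/2}$, evaluated at the saddle point, and $\lambda_n^0=(n-1)!\,k^{1-n/2}$, and we set
\[
G(k)=\frac{\sqrt{2\pi}\,k^{k-1/2}e^{-k}}{\Gamma(k)},\qquad B_j=E_j(\lambda)-E_j(\lambda^0).
\]
For instance, $B_1=\frac18\lambda_4-\frac5{24}\lambda_3^2+\frac1{12k}$.

\begin{thm}\label{thm:expansion}
Let $J\ge1$ be an integer.
\begin{enumerate}[(i)]
\item For all $N\ge1$ and $t\ge2J+4$, we have $B_j\ll_jN^{-j/2}$ and
\begin{equation}\label{eq:expansion}
c_t(N)=A_t(N)S_t(N)\Big(G(k)+\sum_{j=1}^{J-1}B_j+O_J\big(N^{-J/2}\big)\Big).
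\end{equation}
\item For each fixed $t$ with $6\le t\le2J+3$, the estimate \eqref{eq:expansion} is false.
\end{enumerate}
\end{thm}

In particular, $c_t(N)=A_t(N)G(k)S_t(N)(1+O(N^{-1/2}))$ for all $t\ge6$, with an absolute implied constant.

Once $t$ is large, $c_t(N)$ exceeds any fixed power of $N$, and one can ask for a power saving in $c_t(N)$ itself. Our second theorem saves a square root. Define integers $a_t(m)$ by
\[
\prod_{n\ge1}(1-q^n)^t=\sum_{m\ge0}a_t(m)q^m.
\]
Let $\Lambda(x)=\Gamma(k)(2/x)^{k-1}J_{k-1}(x)$ be the Bessel function normalized by $\Lambda(0)=1$, and put
\[
A_{t,m}(N)=\sum_{(c,t)=1}\frac{K_c(m,N)}{c^k}\,\Lambda\Big(\frac{4\pi}c\sqrt{\frac{mM}t}\Big).
\]
Then $A_{t,0}=A_t$, and $|A_{t,m}(N)|<\frac53$ because $|\Lambda|\le1$. We also need the first two terms of the Hardy--Ramanujan series for $p(n)$, namely $p^*(0)=1$ and
\[
p^*(n)=\frac{\sqrt{12}}{24n-1}\Big(\Big(1-\frac1\mu\Big)e^{\mu}+\frac{(-1)^n}{\sqrt2}\Big(1-\frac2\mu\Big)e^{\mu/2}\Big),\qquad \mu=\frac\pi6\sqrt{24n-1},\quad n\ge1.
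\]
Finally, let $\theta=0$ if $t$ is odd and $\theta=\frac14$ if $t$ is even.

\begin{thm}\label{thm:sqrt}
Let $t\ge6$, $N\ge1$ and $\e>0$.
\begin{enumerate}[(i)]
\item If $t^2\le24N$, then
\[
c_t(N)=L_t(N)\sum_{m=0}^{t-1}a_t(m)A_{t,m}(N)+O_\e\Big(0.99^{\,t}N^{\theta+\e}\sqrt{c_t(N)}\Big).
\]
\item If $t^2\ge24N$, then
\[
c_t(N)=\sum_{0\le m\le N/t}a_t(m)\,p^*(N-tm)+O\big(c_t(N)^{9/20}\big).
\]
\end{enumerate}
\end{thm}

\begin{rmk}
The error is $O(\sqrt{c_t(N)})$ whenever $t\ge25\log N$, whatever the parity of $t$. For smaller even $t$ we do not reach a square root. The factor $N^{1/4}$ is there because the Ramanujan conjecture is open in half-integral weight. Part (i) is the substantial half of the theorem. Part (ii) follows quickly from the Hardy--Ramanujan formula and a lower bound for $c_t(N)$.
\end{rmk}

The sum in part (i) is an asymptotic series, and we can measure the cost of stopping it early. For $1\le r\le t$, let
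\[
D_{t,r}(N)=c_t(N)-L_t(N)\sum_{m=0}^{r-1}a_t(m)A_{t,m}(N).
\]
Thus $D_{t,1}(N)$ is the error in \eqref{eq:LP}. Let $\psi(t)=t\prod_{p\mid t}(1+\frac1p)$.

\begin{thm}\label{thm:truncation}
Let $r\ge1$ and $t\ge\max(6,r+1)$. For all $N\ge0$,
\[
D_{t,r}(N)\ll_{r,\e}t^{r+1}M^{\theta+\e}\Big(\frac M{rt}\Big)^{\frac{t-3}4}.
\]
This is sharp apart from the factor $M^{\theta+\e}$ and a bounded power of $t$, since
\[
\lim_{X\to\infty}\frac1X\sum_{0\le N\le X}D_{t,r}(N)^2\Big(\frac M{rt}\Big)^{-\frac{t-3}2}=\frac{24\,t^{2r-3}}{r!^2\,\psi(t)}\Big(1+O_r\Big(\frac1t\Big)\Big).
\]
\end{thm}

For a prime $p\ge7$, the form $f_p$ is an Eisenstein series plus a combination $\sum r_iF_i$ of normalized newforms. Granville and Ono raised the problem of bounding $R(p)=\sum|r_i|$, and Kim and Rouse \cite{KR} proved an explicit upper bound. We obtain an asymptotic formula.

\begin{cly}\label{cly:Rp}
For primes $p\ge7$, we have $R(p)=p^{\frac{3-p}4}\big(1+O(p2^{-p/4})\big)$. Consequently, with $d(M)$ the number of divisors of $M$,
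\[
|c_p(N)-A_p(N)L_p(N)|\le\big(1+O(p2^{-p/4})\big)\,d(M)\Big(\frac Mp\Big)^{\frac{p-3}4}\qquad\text{for all }N\ge0.
\]
\end{cly}

The closest earlier result is due to Rouse \cite{Rouse}, who determined the corresponding constant for sums of squares, where the level is fixed. The observation that a Petersson inner product in large weight can be dominated by the first Fourier coefficient is central to his paper, and it underlies \S\ref{sec:cusp} as well.

Our last theorem answers Stanton's question in the other variable. Let $N_1(t)$ be the least $N\ge0$ with $c_t(N+1)<c_t(N)$, and let $N_2(t)$ be the least $N\ge26$ with $c_t(N)^2<c_t(N-1)c_t(N+1)$. (The function $p(N)$ is log-concave from $N=26$ on \cite{DP}.) Let $\ell$ be the least prime not dividing $t$, write $K(N)=K_\ell(0,N)$, and put
\[
\Delta_1=\max_{N\bmod\ell}\big(K(N)-K(N+1)\big),\qquad \Delta_2=\max_{N\bmod \ell}\big(K(N-1)-2K(N)+K(N+1)\big).
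\]

\begin{thm}\label{thm:threshold}
For $j=1,2$, we have $N_j(t)\sim(k\ell^k/\Delta_j)^{1/j}$ as $t\to\infty$. In particular, for odd $t$,
\[
N_1(t)\sim t\,2^{\frac{t-5}2}\qquad\text{and}\qquad N_2(t)\sim\sqrt t\,2^{\frac{t-7}4}.
\]
\end{thm}

Section \ref{sec:sketch} outlines the method. Section \ref{sec:cusp} contains the main new estimate, an approximation of the generating function in the Petersson norm. In \S\ref{sec:lemmas} we collect bounds for coefficients of cusp forms and for saddle point integrals. Theorems \ref{thm:expansion}, \ref{thm:sqrt} and \ref{thm:truncation} and Corollary \ref{cly:Rp} are proved in \S\ref{sec:formulas}, and Theorem \ref{thm:threshold} in \S\ref{sec:threshold}.

\section*{Notation}

Implied constants are absolute unless a dependence is shown. In particular, they do not depend on $t$. Points of the upper half plane $\HH$ are written $z=x+iy$ or $\tau$, and $v=\Im\tau$. The hyperbolic measure is denoted by $d\mu$. Petersson inner products $\langle\phi,\phi'\rangle=\int\phi\,\overline{\phi'}\,v^k\,d\mu$ are not divided by the volume, which for $\Gamma_0(t)\backslash\HH$ is $\pi\psi(t)/3$. We put
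\[
W_m=\int_0^\infty v^{k-2}e^{-4\pi mv}\,dv=\frac{\Gamma(k-1)}{(4\pi m)^{k-1}}.
\]

\section{Sketch of the proofs}\label{sec:sketch}

The substitution $\tau=-1/(tz)$ turns $f_t$ into
\begin{equation}\label{eq:g}
g(\tau)=\frac{\eta(\tau)^t}{\eta(t\tau)}=\sum_{m\ge0}b(m)e(m\tau),\qquad f_t(z)=t^{-t/2}(-iz)^{-k}g\Big(\frac{-1}{tz}\Big).
\end{equation}
Note that $b(m)=a_t(m)$ for $m<t$. The circle method keeps only the constant term of $g$, which amounts to replacing $g$ by an Eisenstein series. We keep the first $t$ terms, and replace each $e(m\tau)$ by its Poincar\'e series $P_m$ on $\Gamma_0(t)$.

This works because the invariant function $v^{k/2}|g(\tau)|$ is exponentially small in $t$ outside a neighborhood of the cusp $\infty$. If the boundary of that neighborhood is put at the right height, then the terms with $m<t$ have most of their mass inside it, while the terms with $m\ge t$ are controlled by the size of $g$ on the boundary. A duality argument then shows that $g-\sum_{m<t}b(m)P_m$ has exponentially small norm. No pointwise bound for $P_m$ is needed.

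Deligne's and Weil's bounds convert this norm into a bound for coefficients, at the cost of a power of $t$. This gives Theorem \ref{thm:truncation} and, together with a lower bound for $c_t(N)$, Theorem \ref{thm:sqrt}(i). For $t\le N^{1/4}$, the case $r=1$ of Theorem \ref{thm:truncation} leads to Theorem \ref{thm:expansion}. For $t\ge N^{1/4}$, powers of $1/t$ are as good as powers of $1/N$, and we expand Tyler's integral to high order.

\section{Bounding the contribution away from the cusp}\label{sec:cusp}

\subsection{Poincar\'e series}

The form $g$ has weight $k>2$ on $\Gamma_0(t)$, has period $1$, and has no zeros in $\HH$. Let $\mathcal S$ be the space of cusp forms on $\Gamma_0(t)$ with the same weight and multiplier system. The Poincar\'e series for this multiplier system are
\[
P_m(\tau)=g(\tau)\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(t)}\frac{e(m\gamma\tau)}{g(\gamma\tau)},\qquad m\ge0,
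\]
where $\Gamma_\infty$ is the stabilizer of $\infty$. We use the following standard facts \cite[Chapter 3]{Topics}. The series $P_0$ equals $1$ at $\infty$, vanishes at the other cusps, and is orthogonal to $\mathcal S$. For $m\ge1$, we have $P_m\in\mathcal S$ and $\langle\phi,P_m\rangle=W_m\hat\phi(m)$, where $\hat\phi(m)$ is the $m$th coefficient of $\phi\in\mathcal S$. Petersson's formula states that
\begin{equation}\label{eq:Petersson}
\frac{\|P_m\|^2}{W_m}=1+2\pi i^{-k}\sum_{c>0,\ t\mid c}\frac{\mathrm{Kl}(m,m;c)}cJ_{k-1}\Big(\frac{4\pi m}c\Big),
\end{equation}
where $\mathrm{Kl}$ is the Kloosterman sum of the multiplier system. Since $|\mathrm{Kl}(m,m;c)|\le c$ and $|J_{k-1}(x)|\le(x/2)^{k-1}/\Gamma(k)$, it follows that
\begin{equation}\label{eq:Pnorm}
\|P_m\|^2=W_m\big(1+O(2^{-t})\big)\qquad\text{for }1\le m<t.
\end{equation}

Write $\phi^\flat(z)=t^{-t/2}(-iz)^{-k}\phi(-1/(tz))$, so that $g^\flat=f_t$. If $\tau=-1/(tz)$, then
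\begin{equation}\label{eq:flat}
y^{k/2}|\phi^\flat(z)|=t^{-\frac{t+1}4}v^{k/2}|\phi(\tau)|.
\end{equation}

\begin{lma}\label{lma:fourier}
For $m\ge0$, we have $P_m^\flat(z)=\sum L_t(N)A_{t,m}(N)e(Mz)$, where the sum is over all $N\in\Z$ with $M>0$.
\end{lma}

\begin{proof}
Let $\mathcal P(q)=\prod(1-q^n)^{-1}$. If $hh'\equiv-1\pmod c$ and $\Re w>0$, then by \cite[Theorem 5.1]{Apostol},
\[
\mathcal P\Big(e\Big(\frac{h+iw}c\Big)\Big)=e^{\pi is(h,c)}w^{1/2}e^{\frac\pi{12c}(w^{-1}-w)}\,\mathcal P\Big(e\Big(\frac{h'+i/w}c\Big)\Big).
\]
Let $c\ge1$, $(th,c)=1$ and $z=(h+iw)/c$. We apply this formula to $\mathcal P(e(z))$ with $h'=th^*$, and to $\mathcal P(e(tz))$ with $(th,h^*,tw)$ in place of $(h,h',w)$. With $\nu=(t^2-1)/24$, the result is
\[
f_t(z)=t^{-t/2}\omega_{h,c}\,e\Big(\frac{\nu h}c\Big)\big(-i(cz-h)\big)^{-k}g(\tau_{h,c}),\qquad\tau_{h,c}=\frac{h^*}c-\frac1{tc(cz-h)}.
\]
The point $\tau_{h,c}$ is the image of $-1/(tz)$ under $\left(\begin{smallmatrix}(1+thh^*)/c&h^*\\th&c\end{smallmatrix}\right)$. As $(h,c)$ varies, these matrices represent each coset in $\Gamma_\infty\backslash\Gamma_0(t)$ once. Hence
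\[
P_m^\flat(z)=t^{-t/2}\sum_{c\ge1}\sum_{\substack{h\in\Z\\(th,c)=1}}\omega_{h,c}\,e\Big(\frac{\nu h}c\Big)\big(-i(cz-h)\big)^{-k}e(m\tau_{h,c}).
\]
We multiply by $e(-Mz)$, integrate over $0\le x\le1$, and unfold each residue class of $h$ modulo $c$. The coefficient of $e(Mz)$ is then
\[
t^{-t/2}\sum_{(c,t)=1}\frac{K_c(m,N)}{c^k}\int_{\R+iy}(-iz)^{-k}e\Big(-\frac m{tc^2z}-Mz\Big)dz.
\]
The integral vanishes if $M\le0$. If $M>0$, we expand $e(-m/(tc^2z))$ as a power series and apply Hankel's formula to each term. This gives $\frac{(2\pi)^kM^{k-1}}{\Gamma(k)}\Lambda\big(\frac{4\pi}c\sqrt{mM/t}\big)$.
\end{proof}

\subsection{The norm of the remainder}

The series $\log\eta(\tau)=\frac{\pi i\tau}{12}-\sum_n\frac{\sigma(n)}ne(n\tau)$, where $\sigma(n)=\sum_{d\mid n}d\le n^2$, shows that
\begin{equation}\label{eq:eta}
\Big|\log\eta(\tau)-\frac{\pi i\tau}{12}\Big|\le1.01e^{-2\pi v}<0.0044\qquad\text{for }v\ge\frac{\sqrt3}2.
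\end{equation}
The next lemma compares the heights of $\tau$ and $t\tau$, as in Tyler's treatment of the minor arcs \cite[\S3]{Tyler}.

\begin{lma}\label{lma:height}
If $\Im\gamma\tau\le\frac15$ for all $\gamma\in\Gamma_0(t)$, then $v^{k/2}|g(\tau)|\ll t^{1/4}\,0.831^t$.
\end{lma}

\begin{proof}
The function $\Omega(\tau)=v^{1/4}|\eta(\tau)|$ is invariant under $\SL_2(\Z)$, and $v^{k/2}|g(\tau)|=t^{1/4}\Omega(\tau)^t/\Omega(t\tau)$. Let $U$ and $H$ be the largest imaginary parts in the $\SL_2(\Z)$-orbits of $\tau$ and $t\tau$. Both are at least $\sqrt3/2$.

We claim that $H/t\le U/4$. Write $H=tv/|ct\tau+d|^2$ with $(c,d)=1$, and let $\delta=(d,t)$. There is $\gamma\in\SL_2(\Z)$ with bottom row $(ct/\delta,d/\delta)$, and $\Im\gamma\tau=\delta^2H/t$. If $\delta\ge2$, the claim follows from $\Im\gamma\tau\le U$. If $\delta=1$, then $\gamma\in\Gamma_0(t)$, so $H/t\le\frac15<\frac{\sqrt3}8\le U/4$.

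By \eqref{eq:eta}, $1/\Omega(t\tau)\ll e^{\pi H/12}\le e^{\pi tU/48}$, and therefore
\[
\frac{\Omega(\tau)^t}{\Omega(t\tau)}\ll\big(e^{0.0044}U^{1/4}e^{-\pi U/16}\big)^t.
\]
The expression in parentheses is largest at $U=4/\pi$, where it equals $e^{0.0044}(4/(\pi e))^{1/4}<0.831$.
\end{proof}

In particular, $g$ vanishes at every cusp inequivalent to $\infty$. So for $1\le r\le t$ the remainder
\[
\phi_r=g-\sum_{m=0}^{r-1}a_t(m)P_m
\]
lies in $\mathcal S$. By Lemma \ref{lma:fourier}, the coefficient of $e(Mz)$ in $\phi_r^\flat$ is $D_{t,r}(N)$, where we set $c_t(N)=0$ for $N<0$.

\begin{prop}\label{prop:norm}
We have $\|\phi_t\|\ll t\cdot0.831^t$. Moreover, $\|\phi_r\|\ll_rt^r\sqrt{W_r}$ for $1\le r\le t$.
\end{prop}

\begin{proof}
We may assume that $t$ is large. Put
\[
Y=\frac{k-2}{4\pi(t-1)},
\]
so that $Y\asymp1$ and $\frac1t<Y<\frac15$. If $v\ge Y$ and $\gamma\in\Gamma_0(t)\setminus\Gamma_\infty$, then $\Im\gamma\tau\le1/(t^2v)<Y$. Thus $\Gamma_0(t)\backslash\HH$ is the disjoint union of the strip $\{0\le\Re\tau<1,\ v>Y\}$ and a set $\mathcal F$, and Lemma \ref{lma:height} applies both on $\mathcal F$ and on the line $v=Y$.

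Let $w_m(v)=v^{k-2}e^{-4\pi mv}$, and split $W_m=W_m^-+W_m^+$ into the integrals of $w_m$ over $(0,Y)$ and $(Y,\infty)$. Suppose first that $1\le m<t$. Then $w_m$ increases up to $v_m=(k-2)/(4\pi m)\ge Y$. Also $w_m(v_m(1+\xi))\ge w_m(v_m(1-\xi))$ for $0<\xi<1$, because $\log\frac{1+\xi}{1-\xi}\ge2\xi$. Hence
\begin{equation}\label{eq:Wminus}
W_m^-\le W_m^+\quad\text{and}\quad W_m^-\le w_m(Y)\qquad(1\le m<t).
\end{equation}
If $m\ge t$, then $w_m(v)e^{4\pi v}=w_{m-1}(v)$ decreases for $v\ge Y$, so
\begin{equation}\label{eq:Wplus}
W_m^+\le w_m(Y)\qquad(m\ge t).
\end{equation}

Now let $\phi\in\mathcal S$. Parseval's identity on the strip and the unfolding formula for $P_m$ give
\begin{align*}
\|\phi\|^2&=\int_{\mathcal F}|\phi|^2v^k\,d\mu+\sum_{m\ge1}|\hat\phi(m)|^2W_m^+,\\
\langle\phi,\phi_t\rangle&=\int_{\mathcal F}\phi\,\bar g\,v^k\,d\mu+\sum_{m\ge t}\hat\phi(m)b(m)W_m^+-\sum_{1\le m<t}\hat\phi(m)b(m)W_m^-.
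\end{align*}
We take $\phi=\phi_t$ and apply the Cauchy--Schwarz inequality, followed by \eqref{eq:Wminus} and \eqref{eq:Wplus}:
\begin{align*}
\|\phi_t\|^2&\le\int_{\mathcal F}|g|^2v^k\,d\mu+\sum_{m\ge t}b(m)^2W_m^++\sum_{1\le m<t}b(m)^2\frac{(W_m^-)^2}{W_m^+}\\
&\le\int_{\mathcal F}|g|^2v^k\,d\mu+Y^{k-2}\int_0^1|g(x+iY)|^2\,dx.
\end{align*}
Since $\mathcal F$ has volume $\ll\psi(t)\ll t^{3/2}$, Lemma \ref{lma:height} bounds the last line by $O(t^2\,0.831^{2t})$. This proves the first assertion.

For the second, \eqref{eq:Pnorm} gives
\[
\frac{\|\phi_r\|}{\sqrt{W_r}}\ll\sum_{r\le m<t}|a_t(m)|\Big(\frac rm\Big)^{\frac{t-3}4}+\frac{\|\phi_t\|}{\sqrt{W_r}}.
\]
The last term is $O_r(1)$. Each $a_t(m)$ is a polynomial in $t$ with leading term $(-t)^m/m!$, so the terms with $m\le6^4r$ contribute $O_r(t^r)$. The remaining terms contribute $O(1)$, because
\[
\sum_{m<t}|a_t(m)|\le2^t\prod_{n\ge1}(1+2^{-n})^t\le(2e)^t<6^t.\qedhere
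\]
\end{proof}

\section{Technical lemmas}\label{sec:lemmas}

\subsection{Coefficients of cusp forms}

Let $\phi\in\mathcal S$, and write $\phi^\flat(z)=\sum_{M>0}\rho(N)e(Mz)$. Since $\eta(24z)$ has level $576$, the form $f_t(24z)$ has level $Q=576t$ and a real character $\chi$, in the sense of \cite{Shimura} when $k\notin\Z$. The quotient $\phi^\flat/f_t$ is invariant under $\Gamma_0(t)$, so
\[
\Phi(z)=\phi^\flat(24z)=\sum_{n\ge1}\alpha(n)e(nz)
\]
lies in $S_k(\Gamma_0(Q),\chi)$, and $\alpha(24M)=\rho(N)$. By \eqref{eq:flat},
\begin{equation}\label{eq:Phi}
\frac{\|\Phi\|^2}{\psi(Q)}=24^{-k}t^{-\frac{t+1}2}\frac{\|\phi\|^2}{\psi(t)}.
\end{equation}
The Rankin--Selberg theorem \cite{Rankin,Selberg} says that $|\alpha(n)|^2n^{1-k}$ has mean value $\frac{(4\pi)^k}{\Gamma(k)}\frac{3\|\Phi\|^2}{\pi\psi(Q)}$. In our normalization,
\begin{equation}\label{eq:RS}
\lim_{X\to\infty}\frac1X\sum_{0\le N\le X}|\rho(N)|^2\Big(\frac Mt\Big)^{-\frac{t-3}2}=\frac{24}{(t-3)t^2\psi(t)}\cdot\frac{\|\phi\|^2}{W_1}.
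\end{equation}
The following bounds are standard for a fixed form. We give the proofs because we need to control the dependence on both the weight and the level in part (i).

\begin{lma}\label{lma:coefficients}
Let $\phi\in\mathcal S$ and $N\ge0$.
\begin{enumerate}[(i)]
\item We have $\displaystyle\rho(N)\ll_\e t\,M^{\theta+\e}\Big(\frac Mt\Big)^{\frac{t-3}4}\frac{\|\phi\|}{\sqrt{W_1}}$.
\item If $t$ is even, then $\rho(N)\ll_{t,\phi,\e}M^{\frac{t-3}4+\frac3{14}+\e}$.
\item If $t$ is odd and $\phi\ne0$, then $\rho(N)M^{-\frac{t-3}4}$ is unbounded.
\end{enumerate}
\end{lma}

\begin{proof}
(i) By \eqref{eq:Phi} and $\psi(Q)\ll\psi(t)$, it suffices to prove
\begin{equation}\label{eq:alpha}
\alpha(n)\ll_\e Q^2n^{\frac{k-1}2+\theta+\e}\|\Phi\|/\sqrt{W_1}.
\end{equation}

Suppose that $t$ is odd, so that $k\in\Z$. Integrating over $y>1$ shows that the first coefficient of any $F\in S_k(\Gamma_0(Q),\chi)$ is at most $e^{2\pi}\|F\|/\sqrt{W_1}$ in absolute value. Now $\alpha(n)$ is the first coefficient of $\mathcal T_n\Phi$, where $\mathcal T_n$ is the Hecke operator. So it is enough to show that $\|\mathcal T_n\|\le Q^2d(n)n^{(k-1)/2}$.

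For $p\nmid Q$, the operator $\mathcal T_{p^j}$ is normal, and its norm is at most $(j+1)p^{j(k-1)/2}$ by Deligne's bound \cite{Deligne}. Suppose $p^a\,\|\,Q$ with $a\ge1$, and let $V=p^{(1-k)/2}\mathcal T_p$. Then $\mathcal T_{p^j}=\mathcal T_p^j$. Also $\|V\|\le\sqrt p$, since $\mathcal T_p$ is $p^{k/2-1}$ times a sum of $p$ slash operators. The space is an orthogonal sum of subspaces, each spanned by the forms $F(dz)$ with $d\mid Q/Q_F$ for one newform $F$ of level $Q_F$ \cite[\S4.6]{Miyake}. On such a subspace, the recurrence for the coefficients of $F$ gives $(V-\beta)(V-\beta')V^a=0$. Here $\beta,\beta'$ are the normalized inverse roots of the Euler factor of $F$ at $p$ (possibly zero), and $|\beta|,|\beta'|\le1$. Solving this recurrence gives
\[
\|V^j\|\le2(j+1)\max_{i\le a+1}\|V^i\|\le2(j+1)p^{\frac{a+1}2}\le(j+1)p^{2a}.
\]
Multiplying over $p$ proves \eqref{eq:alpha} for odd $t$.

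Suppose that $t$ is even. The Cauchy--Schwarz inequality and Petersson's formula for $S_k(\Gamma_0(Q),\chi)$ give
\[
|\alpha(n)|^2\le\frac{\|\Phi\|^2}{W_n}\Big(1+2\pi\sum_{Q\mid c}\frac{|\mathrm{Kl}(n,n;c)|}c\Big|J_{k-1}\Big(\frac{4\pi n}c\Big)\Big|\Big),
\]
where $\mathrm{Kl}$ now carries $\chi$ and the theta multiplier. Let $c'$ be the odd part of $c$. By quadratic reciprocity, the multiplier at $d\bmod c$ is $(\frac d{c'})$ times a function of $d$ with period $Q$ and modulus at most $1$. We expand that function in additive characters modulo $Q$. This writes $\mathrm{Kl}(n,n;c)$ as a combination of $Q$ sums
\[
\sum_{d\bar d\equiv1\ (c)}\Big(\frac d{c'}\Big)e\Big(\frac{n\bar d+n'd}c\Big),
\]
with coefficients of modulus at most $1$. Each of these factors into Kloosterman and Sali\'e sums, and is $\ll d(c)(n,c)^{1/2}c^{1/2}$ by the bounds of Weil and Sali\'e \cite[Chapter 4]{Topics}. Since $|J_{k-1}(x)|\le\min(1,x)$, the sum over $c$ is $O_\e(Qn^{1/2+\e})$. As $W_n=W_1n^{1-k}$, we obtain \eqref{eq:alpha}.

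(ii) Iwaniec \cite{Iwaniec} proved that a fixed cusp form of half-integral weight $k\ge\frac52$ has coefficients $O(s^{\frac{k-1}2+\frac3{14}+\e})$ at squarefree $s$; see \cite{Duke} for real characters. For squarefree $s$, the $s$th Shimura lift of $\Phi$ has $j$th coefficient $\sum_{d\mid j}\chi_s(d)d^{k-3/2}\alpha(sj^2/d^2)$, where $\chi_s$ is a Dirichlet character. It lies in a finite-dimensional space of cusp forms of weight $2k-1$ that does not depend on $s$ \cite{Shimura,Cipra}. Its norm is therefore controlled by a bounded number of its coefficients. These are $O(s^{\frac{k-1}2+\frac3{14}+\e})$, by Iwaniec's bound for finitely many of the cusp forms $\sum_n\alpha(nj^2)e(nz)$. Deligne's bound and M\"obius inversion now give $\alpha(sj^2)\ll s^{\frac{k-1}2+\frac3{14}+\e}j^{k-1+\e}$ for all $j$.

(iii) The forms in $S_k(\Gamma_0(Q),\chi)$ with coefficients $O(n^{(k-1)/2})$ make up a subspace stable under $\mathcal T_p$ for all $p\nmid Q$. If it is nonzero, it contains a common eigenform, with some nonzero coefficient of index $n_0$. Its eigenvalues are those of a newform. By the Sato--Tate theorem \cite[Theorem B]{BGHT}, or by Hecke's equidistribution theorem in the case of complex multiplication, the eigenvalue at $p$ exceeds $\frac32p^{(k-1)/2}$ in modulus for infinitely many $p\nmid n_0Q$. Multiplying $n_0$ by many distinct such primes gives a contradiction.
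\end{proof}

\subsection{Expansion at the saddle point}

In this subsection $N\ge5$, $y$ solves $\kappa_1(y)=M$, and $T=\min(t,1/y)$. By \eqref{eq:y}, $y<\frac1{10}$. We use three estimates of Tyler \cite[Lemma 4.2, \S5.2 and Proposition 3.1]{Tyler}, written in our notation. The first is
\begin{equation}\label{eq:variance}
y^2\kappa_2\asymp T.
\end{equation}
The other two hold for $T\ge1000$:
\begin{equation}\label{eq:minor}
\Big|\frac{f_t(z)}{f_t(iy)}\Big|\le e^{-\frac43\pi^2\kappa_2x^2}\quad\text{for }|x|\le\frac y3,\qquad\int_{\frac y3\le|x|\le\frac12}\Big|\frac{f_t(z)}{f_t(iy)}\Big|\,dx<ye^{-T/70}.
\end{equation}

\begin{lma}\label{lma:cumulants}
There is an absolute constant $C$ such that $|\lambda_n|\le n!\,T(C/\sqrt T)^n$ for $n\ge3$. If $ty\le1$ and $\delta=e^{-1/(ty)}$, then
\[
\lambda_n=\lambda_n^0\big(1+O_n(\delta)\big)\qquad\text{and}\qquad G(k)S_t(N)=L_t(N)e^{O(t\delta)}.
\]
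In all cases, $B_j\ll_jy^j$.
\end{lma}

\begin{proof}
On the disc $|\zeta-iy|\le y/2$ we have $\Im\zeta\ge y/2$ and $\Im(-1/\zeta)\ge2/(3y)$. If $ty\le1$, then \eqref{eq:g} shows that on this disc
\begin{equation}\label{eq:disc}
\log f_t(\zeta)=-\tfrac t2\log t-k\log(-i\zeta)+O(t\delta).
\end{equation}
If $ty\ge1$, then $t\log\eta(t\zeta)=\pi it^2\zeta/12+O(te^{-\pi ty})$, and both $te^{-\pi ty}$ and $\log\eta(\zeta)$ are $O(1/y)$. In either case, $\log f_t$ differs from an affine function by $O(T)$ on the disc. Cauchy's inequality gives $\kappa_n\ll n!\,T(\pi y)^{-n}$ for $n\ge2$, and the first claim follows from \eqref{eq:variance}.

If $ty\le1$, then Cauchy's inequality applied to \eqref{eq:disc} gives $(2\pi y)^n\kappa_n=(n-1)!\,k(1+O_n(\delta))$ for $n\ge1$. Together with \eqref{eq:variance}, this proves the formula for $\lambda_n$. Using \eqref{eq:y} as well, we get $y=\frac k{2\pi M}e^{O(\delta)}$ and $\kappa_2=\frac{M^2}ke^{O(\delta)}$. Hence
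\[
S_t(N)=t^{-t/2}e^k\Big(\frac{2\pi M}k\Big)^k\frac{\sqrt k}{\sqrt{2\pi}M}\,e^{O(t\delta)}=\frac{L_t(N)}{G(k)}e^{O(t\delta)}.
\]

The polynomial $E_j$ is homogeneous of degree $2j$ when $\lambda_n$ is given degree $n-2$. If $ty\ge1$, both $E_j(\lambda)$ and $E_j(\lambda^0)$ are therefore $O_j(y^j)$. If $ty\le1$, their difference is $\ll_jt^{-j}\delta\ll_jt^{-j}(ty)^j=y^j$.
\end{proof}

Put $u=2\pi\sqrt{\kappa_2}\,x$ and $\Psi(u)=e(-Mx)f_t(z)/f_t(iy)$. For $n\in\Z$, Fourier inversion gives
\begin{equation}\label{eq:inversion}
I_n:=\frac{c_t(N+n)e^{-2\pi ny}}{S_t(N)}=\frac1{\sqrt{2\pi}}\int_{|u|\le\pi\sqrt{\kappa_2}}\Psi(u)e^{-inu/\sqrt{\kappa_2}}\,du.
\end{equation}
For $T\ge1000$, \eqref{eq:variance} and \eqref{eq:minor} show that $|\Psi(u)|\le e^{-u^2/3}$ when $|x|\le y/3$, and that the rest of the range contributes $O(\sqrt Te^{-T/70})$.

\begin{lma}\label{lma:edgeworth}
If $T$ is larger than an absolute constant, then for every $J\ge1$,
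\[
\frac{c_t(N)}{S_t(N)}=\sum_{j<J}E_j(\lambda)+O_J(T^{-J})\qquad\text{and}\qquad G(k)=\sum_{j<J}E_j(\lambda^0)+O_J(t^{-J}).
\]
\end{lma}

\begin{proof}
In the integral for $I_0$, the range $|u|>T^{1/7}$ contributes $O_J(T^{-J})$. For $|u|\le T^{1/7}$, the quantity $e^{u^2/2}\Psi(u)$ is the value at $\xi=1$ of
\[
\exp\Big(\sum_{n\ge3}\lambda_n\xi^{n-2}\frac{(iu)^n}{n!}\Big).
\]
By Lemma \ref{lma:cumulants}, this function of $\xi$ is holomorphic and $O(1)$ on a disc about $0$ of radius $\asymp\sqrt T/(1+|u|)^3$, and that radius exceeds $2$ for large $T$. So its value at $1$ differs from that of its Taylor polynomial of degree $2J-1$ by $O_J(T^{-J}(1+|u|)^{6J})$. We multiply by $e^{-u^2/2}$, integrate, and extend the range to $\R$. The first formula then follows from \eqref{eq:Edef}.

The second formula is Stirling's series. It follows in the same way from Hankel's formula in the form
\[
G(k)=\frac1{\sqrt{2\pi}}\int_\R e^{-iu\sqrt k}\Big(1-\frac{iu}{\sqrt k}\Big)^{-k}du,
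\]
since the logarithm of the integrand is $-u^2/2+\sum_{n\ge3}\lambda_n^0(iu)^n/n!$ for $|u|<\sqrt k$.
\end{proof}

\section{Asymptotic formulas for $c_t(N)$}\label{sec:formulas}

\subsection{Proof of Theorem \ref{thm:truncation}}

The upper bound follows from Lemma \ref{lma:coefficients}(i) with $\phi=\phi_r$ and Proposition \ref{prop:norm}. By \eqref{eq:RS}, the limit in the theorem equals
\[
\frac{24}{(t-3)t^2\psi(t)}\cdot\frac{\|\phi_r\|^2}{W_r}.
\]
Now $\phi_r=a_t(r)P_r+\phi_{r+1}$, and $\|\phi_{r+1}\|\ll_rt^{r+1}(\frac r{r+1})^{t/4}\sqrt{W_r}$ by Proposition \ref{prop:norm}. So \eqref{eq:Pnorm} gives $\|\phi_r\|^2/W_r=(t^r/r!)^2(1+O_r(1/t))$. \qed

\medskip
We record a consequence. Since $\Gamma(k)\le t^{k-1}$, we have $1/L_t(N)\le t^{3/2}(2\pi)^{-k}(t^2/M)^{k-1}$. The case $r=1$ therefore gives
\begin{equation}\label{eq:relative}
\frac{c_t(N)}{L_t(N)}=A_t(N)+O_\e\Big(M^{\theta+\e}\Big(\frac{t^3}M\Big)^{\frac{t-3}4}\Big).
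\end{equation}
If $t\le N^{1/4}$, the error term here is $O(M^{(11-t)/16})$.

\subsection{Proof of Corollary \ref{cly:Rp}}

For $t=p$, we have $\mathcal S=S_k(\Gamma_0(p),(\frac\cdot p))$. The character is primitive, so the normalized newforms $F_i$ form an orthogonal basis. The Fricke involution permutes them up to factors of modulus $1$ \cite[\S4.6]{Miyake}. The cuspidal part of $f_p$ is $\phi_1^\flat$. Writing $\|\sum\beta_iF_i\|_1=\sum|\beta_i|$, we deduce from \eqref{eq:flat} that
\[
R(p)=p^{-\frac{p+1}4}\|\phi_1\|_1,\qquad\text{where }\phi_1=-pP_1+\phi_2.
\]
The expansion $P_1=W_1\sum F_i/\|F_i\|^2$ has positive coefficients, so by \eqref{eq:Pnorm},
\[
\|P_1\|_1=W_1\sum_i\|F_i\|^{-2}=\frac{\|P_1\|^2}{W_1}=1+O(2^{-p}).
\]
By the Cauchy--Schwarz inequality and Proposition \ref{prop:norm},
\[
\|\phi_2\|_1\le\|\phi_2\|\Big(\sum_i\|F_i\|^{-2}\Big)^{1/2}\ll p^2\sqrt{W_2/W_1}\ll p^22^{-p/4}.
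\]
Hence $\|\phi_1\|_1=p+O(p^22^{-p/4})$, which is the formula for $R(p)$. The second claim follows from Deligne's bound. \qed

\subsection{Proof of Theorem \ref{thm:expansion}}

(i) If $N$ is fixed and $t\to\infty$, then $y$ tends to the saddle point for $p(N)$. All the quantities in \eqref{eq:expansion} then converge, and $S_t(N)$ has a positive limit. We may therefore assume that $N$ is large. The bound $B_j\ll_j N^{-j/2}$ follows from Lemma \ref{lma:cumulants} and \eqref{eq:y}.

Suppose that $t\ge N^{1/4}$, so that $T\ge N^{1/4}$. We apply Lemma \ref{lma:edgeworth} with $2J$ in place of $J$ and subtract the two formulas:
\[
\frac{c_t(N)}{S_t(N)}=G(k)+\sum_{j=1}^{2J-1}B_j+O_J(N^{-J/2}).
\]
The terms with $j\ge J$ can be moved into the error, and $A_t(N)=1+O(2^{-t/2})=1+O_J(N^{-J/2})$. This proves \eqref{eq:expansion}.

Suppose now that $t\le N^{1/4}$. In Lemma \ref{lma:cumulants} we have $\delta\le\exp(-N^{1/4})$. So each $B_j$, and also $G(k)S_t(N)/L_t(N)-1$, is smaller than any fixed power of $1/N$. Since $G(k)\asymp A_t(N)\asymp1$, the estimate \eqref{eq:expansion} is equivalent to
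\begin{equation}\label{eq:equivalent}
D_{t,1}(N)\ll_JN^{-J/2}L_t(N).
\end{equation}
For $t\ge8J+11$, this follows from the sentence after \eqref{eq:relative}. The remaining values of $t$ are bounded in terms of $J$. For those with $t\ge2J+5$ we use \eqref{eq:relative} itself, since $\frac14-\frac{t-3}4<-\frac J2$. For $t=2J+4$ we use Lemma \ref{lma:coefficients}(ii), since $\frac3{14}-\frac{2J+1}4<-\frac J2$.

(ii) Fix $t$ with $6\le t\le2J+3$. As above, \eqref{eq:expansion} is equivalent to \eqref{eq:equivalent}, which says
\[
D_{t,1}(N)M^{-\frac{t-3}4}\ll_J M^{\frac{t-3-2J}4}.
\]
The form $\phi_1$ is nonzero. Indeed, $N=-1$ gives $M=(t^2-25)/24>0$, and $D_{t,1}(-1)=-A_t(-1)L_t(-1)\ne0$. So the displayed bound contradicts \eqref{eq:RS} if $t<2J+3$, and it contradicts Lemma \ref{lma:coefficients}(iii) if $t=2J+3$. \qed

\subsection{Proof of Theorem \ref{thm:sqrt}}

We may assume that $N$ is large, because $c_t(N)\ge1$ and the statement of (ii) does not depend on $t$ once $t>N$. Theorem \ref{thm:expansion} with $J=1$ then gives $c_t(N)\asymp S_t(N)$.

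(i) Since $t^2\le24N$, we have $M\le2N$, and $ty\le1$ by \eqref{eq:y}. Hence
\[
g\Big(\frac i{ty}\Big)\ge\prod_{n\ge1}(1-e^{-2\pi n})^t\ge0.998^t.
\]
For $\xi>0$ we have $\Gamma(k)\ge\int_\xi^\infty w^{k-1}e^{-w}dw\ge\xi^{k-1}e^{-\xi}$. Taking $\xi=2\pi My$ and using \eqref{eq:g} and \eqref{eq:variance}, we find
\[
c_t(N)\gg t^{-1/2}\,0.998^t\,t^{-t/2}e^{2\pi My}y^{1-k}\gg t^{-1/2}\,0.998^tL_t(N).
\]
On the other hand,
\[
\frac1{W_1}\Big(\frac Mt\Big)^{\frac{t-3}2}=\frac{t^{3/2}(k-1)2^k}{4\pi}L_t(N).
\]
So Lemma \ref{lma:coefficients}(i) and Proposition \ref{prop:norm} give
\[
D_{t,t}(N)\ll_\e t^4\big(0.831\cdot2^{1/4}\big)^tM^{\theta+\e}\sqrt{L_t(N)}\ll_\e t^5\Big(\frac{0.831\cdot2^{1/4}}{\sqrt{0.998}}\Big)^tN^{\theta+\e}\sqrt{c_t(N)}.
\]
The last fraction is less than $0.9893$, and (i) follows.

(ii) Let $X=\sqrt{24N}\le t$. We first bound $c_t(N)$ from below. The function $\kappa_1$ is decreasing, and at $y_1=0.9/X$ we have
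\[
\kappa_1(y_1)-\frac{t^2-1}{24}=\sum_{n\ge1}\sigma(n)\big(e^{-2\pi ny_1}-t^2e^{-2\pi nty_1}\big)\ge\frac{\frac1{24}-0.003+o(1)}{y_1^2}>\frac{0.81}{24y_1^2}=N.
\]
Here we used that $\xi^2\sum\sigma(n)e^{-2\pi n\xi}<0.003$ for $\xi\ge0.9$. Thus $y>y_1$, and $\kappa_2\ll N^{3/2}$ by \eqref{eq:variance}. Since $e^{2\pi Ny}\mathcal P(e^{-2\pi y})\ge p(N)$, it follows from \eqref{eq:eta} that
\[
\log c_t(N)\ge\log p(N)-1.01\,te^{-1.8\pi t/X}-O(\log N)\ge\Big(\frac\pi6-1.01e^{-1.8\pi}\Big)X-O(\log N).
\]
For large $N$, this gives $c_t(N)\ge e^{0.52X}$.

By \eqref{eq:gf}, $c_t(N)=\sum_{m\le N/t}a_t(m)p(N-tm)$. The Hardy--Ramanujan--Rademacher formula \cite{Rademacher} gives $p(n)-p^*(n)\ll\exp(\frac\pi{18}\sqrt{24n})$. For any $w>0$,
\[
\frac\pi{18}\sqrt{24n}\le2\pi nw+\frac\pi{108w}
\]
and
\[
|a_t(m)|\le e^{2\pi mtw}\prod_{n\ge1}(1+e^{-2\pi ntw})^t\le\exp\Big(2\pi mtw+\frac t{e^{2\pi tw}-1}\Big).
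\]
The last fraction decreases with $t$, so in it we may replace $t$ by $X$. Taking $w=3/(5X)$, we see that the error in (ii) is
\[
\ll N\exp\Big(\Big(\frac\pi{20}+\frac{5\pi}{324}+\frac1{e^{6\pi/5}-1}\Big)X\Big)\ll e^{0.23X}\le c_t(N)^{9/20}.
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{thm:threshold}}\label{sec:threshold}

Throughout this section $t\to\infty$, and all estimates are uniform in $N$. If $N\le t-2$, the three numbers $c_t(N-1)$, $c_t(N)$, $c_t(N+1)$ are values of $p$, so neither inequality defining $N_j(t)$ occurs. Two ranges remain.

\subsection{The range $t-1\le N\le t^4$}

Here $T\ge\sqrt t$, and $\kappa_2\ll t^7$ by \eqref{eq:y} and \eqref{eq:variance}. So the part of \eqref{eq:inversion} with $|x|\ge y/3$ is $o(1/\kappa_2)$. On the other part, $|\Psi(u)|\le e^{-u^2/3}$, and $\Psi(u)\to e^{-u^2/2}$ locally uniformly by Lemma \ref{lma:cumulants}.

It follows that $I_0=1+o(1)$ and $I_1-I_0\ll\kappa_2^{-1/2}=o(y)$. Hence
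\[
\frac{c_t(N+1)}{c_t(N)}=e^{2\pi y}(1+o(y))>1.
\]
For log-concavity we take a second difference under the integral, a device also used for regular partitions in \cite{Zheng}. By dominated convergence,
\[
\kappa_2(2I_0-I_1-I_{-1})\to\frac1{\sqrt{2\pi}}\int_\R u^2e^{-u^2/2}du=1.
\]
Therefore $I_0>\frac12(I_1+I_{-1})\ge\sqrt{I_1I_{-1}}$, which means $c_t(N)^2>c_t(N-1)c_t(N+1)$.

\subsection{The range $N\ge t^4$}

Every prime below $\ell$ divides $t$, so $\ell\ll\log t$. The error term in \eqref{eq:relative} is thus $O(t^{(11-t)/4})=o(\ell^{-k})$. The first modulus $c>1$ in the series for $A_t(N)$ is $\ell$, and the later ones contribute
\[
\ll\sum_{c>\ell}c^{1-k}\ll(\ell+1)^{1-k}\le(\ell+1)e^{-k/(\ell+1)}\ell^{-k}=o(\ell^{-k}).
\]
Since $|K(N)|<\ell$, we conclude that
\[
\log c_t(N)=\log L_t(N)+\ell^{-k}\big(K(N)+o(1)\big).
\]

Let $\delta_1(N)$ and $\delta_2(N)$ be the functions whose maxima define $\Delta_1$ and $\Delta_2$. Each $\delta_j$ is real, with period $\ell$ and mean zero. It has a Fourier coefficient of modulus $|1-e(\lfloor\ell/2\rfloor/\ell)|^j\ge1$, so its positive part has mean at least $\frac12$. Hence $\frac12\le\Delta_j\le4\ell$. Since $M\sim N$ in this range,
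\begin{align*}
\log\frac{c_t(N+1)}{c_t(N)}&=(1+o(1))\frac kN-\frac{\delta_1(N)+o(1)}{\ell^k},\\
\log\frac{c_t(N)^2}{c_t(N-1)c_t(N+1)}&=(1+o(1))\frac k{N^2}-\frac{\delta_2(N)+o(1)}{\ell^k}.
\end{align*}
Put $N_j^*=(k\ell^k/\Delta_j)^{1/j}$, which grows faster than any power of $t$, and fix $\e>0$. For large $t$, the right side of the $j$th formula is positive whenever $t^4\le N\le(1-\e)N_j^*$. It is negative whenever $N\ge(1+\e)N_j^*$ and $\delta_j(N)=\Delta_j$, and any $\ell$ consecutive integers include a solution of this last equation. Therefore $N_j(t)\sim N_j^*$.

If $t$ is odd, then $\ell=2$, $K(N)=(-1)^N$ and $\Delta_j=2^j$, which gives the two stated formulas. \qed

\end{document}
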